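\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cov}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tangent martingales: a short proof]{Tangency of vector-valued martingales:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaroslavtsev proved that all local martingales with values in a Banach space $X$ have local characteristics exactly when $X$ is UMD, and that in this case local martingales with equal characteristics have comparable maximal functions in $L^p$, $1\le p<\infty$. We give a short proof of this theorem. One application of It\^o's formula to a Bellman function carries the discrete inequality over to continuous time, for all $p$ and all kinds of jumps at once. The existence of local characteristics and of decoupled tangent martingales is then deduced from the inequality.
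\end{abstract}

\maketitle

\section{Introduction}

Is the size of a martingale determined by the conditional laws of its steps? Consider discrete time first. Two martingales $f$ and $g$ starting at zero, with differences $(d_n)$ and $(e_n)$, are {\em tangent} if $d_n$ and $e_n$ have the same conditional law given $\mathcal F_{n-1}$ for every $n$. After the work of Zinn \cite{Zinn} and Hitczenko \cite{Hit88} on the real line, the following answer was found in \cite{HitUP,MC}.

\begin{theorem}[Hitczenko, McConnell]
Let $X$ be a UMD Banach space, $1\le p<\infty$. Then $\E\sup_n\|f_n\|^p\eqsim_{p,X}\E\sup_n\|g_n\|^p$ for all tangent $X$-valued martingales $f$ and $g$.
\end{theorem}

In continuous time the conditional laws are replaced by the {\em local characteristics} $(\cov{M^c},\nu^M)$, that is, the covariation of the continuous part of $M$ and the compensator of its jumps. Local martingales with equal characteristics are again called tangent. For $X=\R$, Kallenberg \cite{Kal17} showed that tangent $M$ and $N$ satisfy
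\begin{equation}\label{eq:main}
\E\sup_{t\ge0}\|M_t\|^p\eqsim_{p,X}\E\sup_{t\ge0}\|N_t\|^p,\qquad 1\le p<\infty.
\end{equation}
The main theorem of Yaroslavtsev's paper \cite[Theorem 3.7]{Y} says that $X$ is UMD if and only if all $X$-valued local martingales have local characteristics, and that \eqref{eq:main} then holds. Its companion \cite[Theorem 3.8]{Y} provides a {\em decoupled} tangent martingale.

The proof in \cite{Y} splits $M$ into a continuous part, a quasi-left continuous jump part, and a part with accessible jumps, and it has a separate argument for each. It rests on the vector-valued canonical decomposition \cite{YGMY} and on the Burkholder--Davis--Gundy inequalities of \cite{YBDG}. The second part also requires time changes to Poisson measures, a discretization of compensators, and Cox processes. We know of no other proof; the recent paper \cite{BY} takes the estimate from \cite{Y}.

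We prove both theorems without these tools. The idea is to discretize the jump measure at a single instant, rather than the processes. In finite dimensions the discrete inequality produces a function $u$ such that
\[
\E u(x+d,y+e)\le u(x,y)\quad\text{for equidistributed mean zero } d,e
\]
(two further variables record the running maxima). Let $(d,e)$ be a rare jump with its mean subtracted, or a small Gaussian vector. In the limit this inequality says that the drift in It\^o's formula for $u(M,N)$ is nonpositive, whatever the dependence between $M$ and $N$. This gives \eqref{eq:main}. Since $M^d+M^c$ and $M^d-M^c$ are tangent, \eqref{eq:main} bounds the map $M\mapsto M^c$, and local characteristics in infinite dimensions follow by approximation.

Much of the technique is borrowed. The abstract Bellman function, its splicing argument, and the extra variable for a maximum are due to Burkholder \cite{B81,B86,B97}; see also \cite{BN}. Special functions were applied to discrete tangent sequences by McConnell \cite{MC} and Os\k{e}kowski \cite{Os}. Smoothing such a function before using It\^o's formula is the method of Wang \cite{Wang}, used in UMD spaces in \cite{YF}. D'Emilio \cite{DE} combines explicit Bellman functions with jump compensators in Hilbert spaces. What we have not found in the literature is the transference principle for tangency, Proposition \ref{prop:transfer}, with its key Lemma \ref{lem:drift}. Other sources are named where they are used.

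Section \ref{sec:prelim} fixes the notation, Section \ref{sec:main} proves the main theorem, and Section \ref{sec:dec} constructs decoupled tangent martingales. The argument also yields the estimate of \cite[Theorem 5.1]{Y} for convex functions of moderate growth. Apart from basic properties of UMD spaces and martingales, we assume only
\begin{itemize}
\item Burkholder's theorem on discrete $\pm1$-transforms (Theorem \ref{thm:Burk}),
\item standard stochastic calculus, as in \cite{JS}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Banach spaces are real. As in \cite[Section 3]{Y}, all martingales start at zero. We write $M^*_t:=\sup_{v\le t}\|M_v\|$ and $M^*:=M^*_\infty$, and similarly in discrete time. Throughout, $\phi:\R_+\to\R_+$ is convex, $\phi(0)=0$, and $\phi(2t)\le\alpha\phi(t)$ for some $\alpha$. The basic example is $\phi(t)=t^p$, $1\le p<\infty$. Such a function is continuous and nondecreasing, grows at most polynomially, and satisfies $\phi(s+t)\le\alpha(\phi(s)+\phi(t))$.

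\subsection{UMD spaces}
A {\em transform} of a martingale $f$ with differences $(d_n)$ is a martingale $g$ with differences $(\eps_nd_n)$, where the signs $\eps_n=\pm1$ are deterministic. The space $X$ is {\em UMD} if there is $\beta$ such that always $\E\|g_n\|^2\le\beta^2\E\|f_n\|^2$. The least such $\beta$ is denoted by $\beta_X$. UMD spaces are reflexive, and $\beta_X$ does not increase on passing to subspaces or quotients \cite[Chapter 4]{HNVW}. We call a martingale {\em simple} if it has finite length and lives on a finite probability space.

\begin{theorem}[Burkholder \cite{B81,B86}]\label{thm:Burk}
Let $X$ be a Banach space.
\begin{enumerate}[\rm(i)]
\item If $X$ is UMD, then $\E\phi(g^*)\le\kappa\,\E\phi(f^*)$ for every $X$-valued martingale $f$ and every transform $g$ of $f$. Here $\kappa$ depends only on $\phi$ and on an upper bound for $\beta_X$.
\item If $X$ is not UMD, then the weak type inequality fails: for each $\delta>0$ there are a simple martingale $(f_n)_{n=0}^m$ and a transform $g$ with $\E\|f_m\|<\delta\,\PP(g^*>1)$.
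\end{enumerate}
\end{theorem}

\subsection{Local characteristics}
The filtration $\mathbb F=(\mathcal F_t)_{t\ge0}$ satisfies the usual conditions, and local martingales are taken in their c\`adl\`ag versions. The processes in any one statement take values in a separable closed subspace, so we may assume that $X$ is separable. For a local martingale $M$ the process $M^*_t$ is locally integrable, because $M^*_\tau\le n+\|M_\tau\|$ if $\tau$ does not exceed the exit time from the ball of radius $n$.

Let $\mu^M:=\sum_{t:\,\Delta M_t\ne0}\delta_{(t,\Delta M_t)}$, and let $\nu^M$ be its compensator \cite[Theorem II.1.8]{JS}. We write $W*\mu_t:=\int_{[0,t]\times X}W\ud\mu$. If $W$ is predictable and $\|W\|*\mu^M$ is locally integrable, then $W*\mu^M-W*\nu^M$ is a local martingale of finite variation.

We say that $M$ {\em has local characteristics} $(\cov{M^c},\nu^M)$ if
\begin{itemize}
\item $M=M^c+M^d$, where $M^c$ is a continuous local martingale and $\langle M^d,x^*\rangle$ is purely discontinuous for every $x^*\in X^*$, and
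\item for each $t$ there is a random bounded bilinear form $\cov{M^c}_t$ on $X^*$ such that $\cov{M^c}_t(x^*,y^*)=[\langle M^c,x^*\rangle,\langle M^c,y^*\rangle]_t$ a.s.\ for all $x^*,y^*\in X^*$.
\end{itemize}
The decomposition is unique, and in finite dimensions both conditions always hold. Stopping $M$ stops its characteristics. For a bounded operator $T$ the definitions give $(TM)^c=TM^c$ and
\begin{equation}\label{eq:image}
\begin{split}
\cov{TM^c}(x^*,y^*)&=\cov{M^c}(T^*x^*,T^*y^*),\\
\nu^{TM}(\dd t\times B)&=\nu^M(\dd t\times T^{-1}B),\qquad 0\notin B.
\end{split}
\end{equation}
For a finite dimensional local martingale $Z$ one can write
\begin{equation}\label{eq:disint}
\dd\cov{Z^c}_t=q_t\ud A_t,\qquad \nu^Z(\dd t,\dd h)=K_t(\dd h)\ud A_t,
\end{equation}
with an increasing process $A$, nonnegative definite matrices $q_t$, and measures $K_t$, all predictable \cite[Proposition II.2.9]{JS}. The process $A$ may jump, so this includes jumps at predictable times.

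\subsection{Finite dimensional quotients}\label{subsec:quot}
Let $X$ be a separable UMD space. Choose a linearly independent sequence $(x_k^*)$ with dense span in $X^*$ (a finite one if $\dim X<\infty$). Put $T_nx:=(\langle x,x_k^*\rangle)_{k\le n}$, and let $X_n$ be $\R^n$ with the quotient norm $\|v\|_{X_n}:=\inf\{\|x\|:T_nx=v\}$. Then
\begin{equation}\label{eq:quot}
\beta_{X_n}\le\beta_X,\qquad \|T_nx\|_{X_n}\nearrow\|x\|,\quad x\in X.
\end{equation}
The convergence holds because $\|T_nx\|_{X_n}\ge|\langle x,x^*\rangle|$ for every unit vector $x^*$ in the span of $x_1^*,\dots,x_n^*$.

\section{Tangent martingales in continuous time}\label{sec:main}

Local martingales $M$ and $N$ are {\em tangent} if their local characteristics exist and agree a.s. Our aim is the following result, which is \cite[Theorem 3.7]{Y} when $\phi(t)=t^p$.

\begin{theorem}\label{thm:main}
A Banach space $X$ is UMD if and only if every $X$-valued local martingale has local characteristics. In that case all tangent $X$-valued local martingales $M$ and $N$ satisfy
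\begin{equation}\label{eq:phi}
\E\phi(N^*)\le C\,\E\phi(M^*),
\end{equation}
where $C$ depends only on $\phi$ and $\beta_X$. In particular, \eqref{eq:main} holds.
\end{theorem}

We prove \eqref{eq:phi} for simple martingales in Subsection \ref{subsec:disc}, pass to continuous time in Subsection \ref{subsec:transfer}, and conclude in Subsection \ref{subsec:proof}.

\subsection{Simple martingales}\label{subsec:disc}
For completeness we include the classical discrete argument; compare \cite{Hit88,HitUP}, \cite[Section 6]{MS}, and \cite[Section 4.4]{HNVW}.

\begin{proposition}\label{prop:disc}
Let $X$ be UMD, and let $f$ and $g$ be simple tangent $X$-valued martingales. Then $\E\phi(g^*)\le(\frac32\alpha\kappa)^2\,\E\phi(f^*)$.
\end{proposition}

\begin{proof}
Let $(d_n)_{n=1}^m$ and $(e_n)_{n=1}^m$ be the differences. Fix $\lambda>0$ and put $\sigma:=\inf\{n:\|d_n\|>\lambda\}$. Since $\{n\le\sigma\}\in\mathcal F_{n-1}$, tangency gives
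\[
\sum_n\PP(n\le\sigma,\|e_n\|>\lambda)=\sum_n\PP(n\le\sigma,\|d_n\|>\lambda)=\PP(\sigma<\infty).
\]
Hence $\PP(e^*>\lambda)\le2\PP(d^*>\lambda)$, and so $\E\phi(e^*)\le2\E\phi(2f^*)$.

Suppose first that $d_n$ and $e_n$ are conditionally independent given $\mathcal F_{n-1}$. By symmetry $\E(d_n-e_n\mid\mathcal F_{n-1},d_n+e_n)=0$, so
\[
\tfrac12(d_1+e_1),\ \tfrac12(d_1-e_1),\ \tfrac12(d_2+e_2),\ \tfrac12(d_2-e_2),\ \dots
\]
is a martingale difference sequence. Its partial sums are $\frac12(f_{n-1}+f_n+e_n)$ and $f_n$. Its transform by alternating signs passes through every $g_n$. By Theorem \ref{thm:Burk}(i) and convexity,
\[
\E\phi(g^*)\le\kappa\,\E\phi(f^*+\tfrac12e^*)\le\tfrac\kappa2\bigl(\E\phi(2f^*)+\E\phi(e^*)\bigr)\le\tfrac32\alpha\kappa\,\E\phi(f^*).
\]

In general, enlarge the probability space by giving the point $(\omega,a_1,\dots,a_m)$ the mass $\PP(\{\omega\})\prod_n\PP(d_n=a_n\mid\mathcal F_{n-1})(\omega)$, and adjoin $a_1,\dots,a_n$ to $\mathcal F_n$. Given the enlarged past, $(d_n,e_n)$ keeps its law, while $a_n$ is independent of $(d_n,e_n)$ and distributed as $d_n$. Apply the first case to $(e_n),(a_n)$ and then to $(a_n),(d_n)$.
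\end{proof}

\subsection{From discrete to continuous time}\label{subsec:transfer}
The passage to continuous time keeps the constant and uses no geometry of $X$.

\begin{proposition}\label{prop:transfer}
Let $X$ be finite dimensional, $C>0$. Assume that $\E\phi(g^*)\le C\,\E\phi(f^*)$ for all simple tangent $X$-valued martingales $f$ and $g$. Then $\E\phi(N^*)\le C\,\E\phi(M^*)$ for all tangent $X$-valued local martingales $M$ and $N$.
\end{proposition}

The proof requires two lemmas, in which the assumptions of the proposition are in force.

\begin{lemma}\label{lem:u}
For each $\delta>0$ there is a smooth function $u=u(x,y,s,r)$ on $X\times X\times\R\times\R$ with the following properties.
\begin{enumerate}[\rm(A)]
\item $u(0,0,0,0)\le0$, and everywhere
\[
\phi\bigl((r-3\delta)^+\wedge\delta^{-1}\bigr)-C\phi\bigl((s\vee\|x\|)+3\delta\bigr)\le u(x,y,s,r)\le\phi(\delta^{-1}).
\]
\item $u$ is nonincreasing in $s$, and it is constant in $r$ on $(-\infty,\|y\|]$.
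\item If $\|x\|\le s$, and $d,e$ are equidistributed mean zero random vectors with finitely many values, then $\E u(x+d,y+e,s,r)\le u(x,y,s,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s,r\ge0$ let $V(s,r):=\phi((r-\delta)^+\wedge\delta^{-1})-C\phi(s+\delta)$. Define
\[
U(x,y,s,r):=\sup\E\,V\bigl(s\vee(x+f)^*,\,r\vee(y+g)^*\bigr),
\]
where the supremum is over all pairs of simple tangent martingales, and the maxima include time $0$. As a supremum of continuous functions, $U$ is Borel. Taking $f=g=0$ for the lower bound, we get
\[
V(s\vee\|x\|,r\vee\|y\|)\le U(x,y,s,r)\le\phi(\delta^{-1}).
\]
If $\|x\|,\|y\|,r\le\delta$, the integrand is at most $\phi(g^*)-C\phi(f^*)$, so $U\le0$ at such points. Moreover, $U$ satisfies (B), since $(y+g)^*\ge\|y\|$.

To check (C) for $U$, let $(d,e)$ take the values $(a_i,b_i)$ with probabilities $p_i$. Take arbitrary simple tangent pairs $(f^i,g^i)$. Let $(f,g)$ make the first step $(d,e)$ and, after the outcome $(a_i,b_i)$, continue with the steps of $(f^i,g^i)$. This is again a simple tangent pair. On the $i$th outcome,
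\[
s\vee(x+f)^*=s\vee(x+a_i+f^i)^*,\qquad r\vee(y+g)^*\ge r\vee(y+b_i+g^i)^*,
\]
where the equality uses $\|x\|\le s$. As $V$ is nondecreasing in $r$, taking suprema over the $(f^i,g^i)$ gives $U(x,y,s,r)\ge\sum_ip_iU(x+a_i,y+b_i,s,r)$.

Finally put $u(\xi):=\int U(\xi+\zeta)\rho(\zeta)\ud\zeta$, where $\rho$ is a smooth probability density supported in
\[
\{\|x\|\le\delta,\ \ \|y\|\le\delta,\ \ \delta\le s\le2\delta,\ \ -2\delta\le r\le-\delta\}.
\]
Translation by a point of this set preserves each of the conditions $\|x\|\le s$ and $r\le\|y\|$. Hence $u$ inherits (B) and (C). The bounds for $U$ give (A).
\end{proof}

Write $z=(x,y)$ and $\xi=(z,s,r)$. For $h=(a,b)\in X\times X$ put $|h|:=\|a\|\vee\|b\|$ and
\begin{align*}
R_\xi(h)&:=u(z+h,s,r)-u(\xi)-\partial_zu(\xi)h,\\
w(h)&:=(|h|^2\wedge|h|)+\phi(\|a\|)\mathbf 1_{\|a\|>1}.
\end{align*}
Taylor's formula for $|h|\le1$ and (A) for $|h|>1$ show that
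\begin{equation}\label{eq:Rw}
|R_\xi(h)|\lesssim w(h),\quad\text{uniformly for $\xi$ in bounded sets.}
\end{equation}
The next lemma is the infinitesimal form of (C).

\begin{lemma}\label{lem:drift}
Let $\xi=(x,y,s,r)$ with $\|x\|\le s$.
\begin{enumerate}[\rm(i)]
\item Let $K$ be a measure on $X\times X$ whose two marginals agree on $X\setminus\{0\}$, with $\int w\ud K<\infty$. Then $\int R_\xi\ud K\le0$.
\item Let $q$ be a covariance matrix on $X\times X$ whose two diagonal blocks agree. Then $\tr(q\,\partial_z^2u(\xi))\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress $s$ and $r$.

(i) First let $K\ne0$ be finite and finitely supported. We may normalize it to be a probability measure. Its marginals then agree on all of $X$, so its mean has the form $\bar h=(m,m)$. For $t\in[0,1]$ let $H$ have the law $(1-t)\delta_0+tK$. The two components of $H-t\bar h$ are equidistributed and have mean zero. By (C),
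\[
(1-t)\,u(z-t\bar h)+t\int u(z+h-t\bar h)\,K(\dd h)\le u(z).
\]
Equality holds at $t=0$, and the derivative of the left-hand side there is $\int R_\xi\ud K$. So this integral is nonpositive.

For general $K$, choose Borel maps $\pi_n:X\to X$ with finite range such that $\pi_n(a)\to a$, $\|\pi_n(a)\|\le\|a\|$, and $\pi_n(a)=0$ for $\|a\|\le1/n$. Take the image of $K$ under $(a,b)\mapsto(\pi_n(a),\pi_n(b))$ and discard its mass at the origin. The result is finitely supported, and it is finite because $K(|h|>1/n)<\infty$. Its marginals agree off zero, since the same map acts on both coordinates. As $R_\xi(0)=0$, the first case gives
\[
\int R_\xi(\pi_n(a),\pi_n(b))\,K(\dd a,\dd b)\le0.
\]
Now use \eqref{eq:Rw}, the bound $w(\pi_n(a),\pi_n(b))\le w(a,b)$, and dominated convergence.

(ii) A centered Gaussian vector $\gamma$ with covariance $q$ has equidistributed components. By (i), $t^{-2}\E R_\xi(t\gamma)\le0$. As $t\searrow0$ the left-hand side tends to $\frac12\tr(q\,\partial_z^2u(\xi))$. Dominated convergence applies because $w(h)\lesssim|h|^2+|h|^k$ for some $k\ge2$.
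\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
We may assume that $\E\phi(M^*)<\infty$. Put $Z:=(M,N)$ and $\Xi_t:=(Z_t,M^*_t,N^*_t)$, and take $A,q,K$ from \eqref{eq:disint}. Apply \eqref{eq:image} to the two coordinate projections. By tangency, a.s.\ for $\dd A$-almost every $t$ the diagonal blocks of $q_t$ agree and the marginals of $K_t$ agree on $X\setminus\{0\}$. (For the latter it suffices to test the countably many closed rational boxes not containing $0$.)

The increasing process $w*\mu^Z$ is finite, and its jump at $t$ is at most $2Z^*_t+\phi(2M^*)$. It is therefore locally integrable. In particular, a.s.\ $\int w\ud K_t<\infty$ for $\dd A$-almost every $t$.

Fix $\delta>0$ and take $u$ from Lemma \ref{lem:u}. It\^o's formula reads
\begin{align*}
u(\Xi_t)=u(0)&+\int_0^t\partial_zu(\Xi_{v-})\ud Z_v+\frac12\int_0^t\tr\bigl(q_v\,\partial_z^2u(\Xi_{v-})\bigr)\ud A_v+I_t\\
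&+\sum_{v\le t}\bigl(u(\Xi_v)-u(\Xi_{v-})-\partial_zu(\Xi_{v-})\Delta Z_v\bigr),
\end{align*}
where $I_t$ is the sum of the integrals of $\partial_su(\Xi_{v-})$ and $\partial_ru(\Xi_{v-})$ against the nonatomic parts of $\dd M^*_v$ and $\dd N^*_v$, respectively.

Property (B) disposes of the maxima. First, $\partial_su\le0$. The nonatomic part of $\dd N^*_v$ is carried by $\{v:N^*_{v-}=\|N_{v-}\|\}$, and there $\partial_ru(\Xi_{v-})=0$. Thus $I_t\le0$. Second, at any time $v$ either $N^*_v=N^*_{v-}$ or $N^*_{v-}<N^*_v=\|N_v\|$. In both cases $u(\Xi_v)\le u(Z_v,M^*_{v-},N^*_{v-})$. So the sum over jumps is at most $R_{\Xi_-}*\mu^Z_t$.

By \eqref{eq:Rw} and the local boundedness of $\Xi_-$, the process $R_{\Xi_-}*\mu^Z-R_{\Xi_-}*\nu^Z$ is a local martingale. Since $u(0)\le0$, we obtain a local martingale $L$ with $L_0=0$ and
\[
u(\Xi_t)\le L_t+\int_0^t\Bigl(\frac12\tr\bigl(q_v\,\partial_z^2u(\Xi_{v-})\bigr)+\int R_{\Xi_{v-}}\ud K_v\Bigr)\ud A_v\le L_t.
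\]
The last inequality is Lemma \ref{lem:drift}, which applies because $\|M_{v-}\|\le M^*_{v-}$. By (A),
\[
\phi\bigl((N^*_t-3\delta)^+\wedge\delta^{-1}\bigr)-C\phi(M^*+3\delta)\le L_t.
\]
So $L$ has an integrable lower bound, and $\E L_t\le0$ by Fatou's lemma. Take expectations, let $t\to\infty$, and then let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

\subsubsection*{The estimate}
Let $X$ be UMD, and let $M$ and $N$ be tangent. By \eqref{eq:image}, $T_nM$ and $T_nN$ are tangent in $X_n$. Since $\beta_{X_n}\le\beta_X$, Propositions \ref{prop:disc} and \ref{prop:transfer} give
\[
\E\phi((T_nN)^*)\le C\,\E\phi((T_nM)^*)
\]
with $C=(\frac32\alpha\kappa)^2$ independent of $n$. Now \eqref{eq:quot} and monotone convergence yield \eqref{eq:phi}.

\subsubsection*{The ``only if'' part}
Let $X$ be UMD. We norm symmetric bilinear forms on $X^*$ by $\|B\|:=\sup_{\|x^*\|\le1}|B(x^*,x^*)|$.

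{\em Step 1: finite dimensional range.} Let $L$ be an $L^2$-bounded martingale with values in a finite dimensional subspace of $X$. We claim that
\begin{equation}\label{eq:cont}
\E\bigl((L^c)^*\bigr)^2+\E\|\cov{L^c}_\infty\|\lesssim_X\E\|L_\infty\|^2.
\end{equation}
The martingales $L$ and $L-2L^c$ have the same jumps and opposite continuous parts, so they are tangent. Hence \eqref{eq:phi} and Doob's inequality bound the first term. For the second we randomize, as in \cite{YBDG}. Let $(d_k)$ be the increments of $L^c$ along a partition of $[0,t]$. Averaging over signs gives
\[
\E\sup_{\|x^*\|\le1}\sum_k\langle d_k,x^*\rangle^2\le\E\,\E_\eps\Bigl\|\sum_k\eps_kd_k\Bigr\|^2\le\beta_X^2\,\E\|L^c_t\|^2.
\]
As the mesh tends to zero, the supremum converges in probability to $\|\cov{L^c}_t\|$. Fatou's lemma and the limit $t\to\infty$ complete the proof of \eqref{eq:cont}.

{\em Step 2: bounded martingales.} Let $M$ be bounded and constant after a deterministic time. Choose $\mathcal F_\infty$-measurable $F_n$ with finitely many values such that $F_n\to M_\infty$ in $L^2(\Omega;X)$. Put $L^n_t:=\E(F_n|\mathcal F_t)-\E(F_n|\mathcal F_0)$. By \eqref{eq:cont}, the continuous parts $L^{n,c}$ converge in $L^2$, uniformly in time, to a continuous martingale $M^c$. Each $\langle M-M^c,x^*\rangle$ is an $L^2$-limit of purely discontinuous martingales, and so it is purely discontinuous. By the Kunita--Watanabe inequality,
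\[
\sup_t\|\cov{L^{n,c}}_t-\cov{L^{k,c}}_t\|\le\|\cov{L^{n,c}-L^{k,c}}_\infty\|^{1/2}\,\|\cov{L^{n,c}+L^{k,c}}_\infty\|^{1/2}.
\]
Hence, by \eqref{eq:cont}, the forms $\cov{L^{n,c}}$ converge in $L^1$, uniformly in time. Scalar covariations pass to $L^2$-limits, so the limit is the required $\cov{M^c}$.

{\em Step 3: the general case.} We remove the large jumps as in \cite[Proposition I.4.17]{JS}. Let $W(x):=x\mathbf 1_{\|x\|>1}$. The process $\|W\|*\mu^M$ is finite and has jumps at most $2M^*_t$, so it is locally integrable. Thus $J:=W*\mu^M-W*\nu^M$ is a local martingale of finite variation, and hence it is purely discontinuous.

At a finite predictable time $\tau$, the measure $\nu^M(\{\tau\}\times\cdot)$ is the conditional law of $\Delta M_\tau$ given $\mathcal F_{\tau-}$, restricted to $X\setminus\{0\}$. So a.s.\ every $\nu^M(\{t\}\times\cdot)$ has mass at most one and first moment zero. Therefore
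\[
\Delta(M-J)_t=\Delta M_t\mathbf 1_{\|\Delta M_t\|\le1}-\int_{\|x\|\le1}x\,\nu^M(\{t\}\times\dd x)
\]
has norm at most $2$, and $M-J$ is locally bounded. Apply Step 2 to its stopped versions. By uniqueness the resulting continuous parts and forms are consistent, and they define $M^c$ and $\cov{M^c}$.

\subsubsection*{The ``if'' part}
We follow the idea of \cite[Subsection 4.4]{YGMY}. Suppose that $X$ is not UMD. For each $j\ge1$ take the pair given by Theorem \ref{thm:Burk}(ii) with $\delta=2^{-j}$, and let $p_j>0$ be the probability appearing there. Take $\lceil1/p_j\rceil\le2/p_j$ copies of this pair. Make all the copies independent and concatenate their differences. This gives a martingale $f$ with differences $(d_n)$ and a transform $g$ with signs $(\eps_n)$.

The $L^1$-norms of the blocks of $f$ sum to at most $2$, so $f_n$ converges in $L^1$ and a.s.\ to some $f_\infty$. By the second Borel--Cantelli lemma, a.s.\ $g$ moves by more than $1$ within infinitely many blocks. Thus $f_n+g_n$ diverges a.s.

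Let $(\mathcal G_t)$ be the augmented filtration of a Brownian motion, and let $t_n:=1-2^{-n}$. Realize $f$ on this space by generating $d_n$ from $d_1,\dots,d_{n-1}$ and the Brownian increment over $[t_{n-1},t_n]$. The martingale $B_t:=\E(f_\infty|\mathcal G_t)$ satisfies $B_{t_n}=f_n$. On each $[0,t_n]$ it is finite dimensional, hence continuous. Set $\vartheta(t):=t_{n-1}$ if $t\in[t_{n-1},t_n)$ and $\eps_n=-1$, and $\vartheta(t):=t$ otherwise. Then $M_t:=B_{\vartheta(t)}$ is a martingale for $(\mathcal G_{\vartheta(t)})$, and this filtration satisfies the usual conditions.

On $[0,t_n]$, $M$ is the sum of a continuous martingale and the finite variation martingale $\sum_{k\le n,\,\eps_k=-1}d_k\mathbf 1_{[t_k,\infty)}$. If $M$ had local characteristics, uniqueness would give $M^c_{t_n}=\frac12(f_n+g_n)$ for all $n$. This contradicts the continuity of $M^c$ at $t=1$. \qed

\section{Decoupled tangent martingales}\label{sec:dec}

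Let $(\widehat\PP_\omega)_{\omega\in\Omega}$ be a probability kernel from $\Omega$ to a measurable space $\widehat\Omega$ with a filtration $(\widehat{\mathcal F}_t)$. Equip $\Omega\times\widehat\Omega$ with the measure $\overline\PP(\dd\omega,\dd\hat\omega):=\widehat\PP_\omega(\dd\hat\omega)\PP(\dd\omega)$ and with the usual augmentation $\overline{\mathbb F}$ of $(\mathcal F_t\otimes\widehat{\mathcal F}_t)$.

\begin{definition}
A process $N$ on such an enlargement is a {\em decoupled tangent local martingale} of $M$ if
\begin{itemize}
\item $M$ and $N$ are local $\overline{\mathbb F}$-martingales, both with the original characteristics $(\cov{M^c},\nu^M)$, and
\item for a.e.\ $\omega$, under $\widehat\PP_\omega$ the process $N(\omega,\cdot)$ is a martingale with independent increments and characteristics $(\cov{M^c}(\omega),\nu^M(\omega))$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.8]{Y}}]\label{thm:dec}
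Every local martingale with values in a UMD space has a decoupled tangent local martingale.
\end{theorem}

We freeze the characteristics, as is done on the real line in \cite{Jac84,KW,Kal17}, and use \eqref{eq:phi} to see that the resulting process lives in $X$. Two finite dimensional facts are needed. Let $(Q,\nu)$ be the characteristics of an $\R^n$-valued local martingale. For $\theta\in\R^n$ the process
\[
\Psi_t(\theta):=-\tfrac12Q_t(\theta,\theta)+(e^{i\theta\cdot x}-1-i\theta\cdot x)*\nu_t
\]
is predictable and has locally integrable variation.
\begin{enumerate}[(a)]
\item On the given space or on an enlargement, an adapted c\`adl\`ag process $Y$ with $Y_0=0$ is a local martingale with characteristics $(Q,\nu)$ if and only if
\begin{equation}\label{eq:exp}
e^{i\theta\cdot Y_t}-\int_0^te^{i\theta\cdot Y_{v-}}\ud\Psi_v(\theta)
\end{equation}
is a local martingale (starting at $1$) for every $\theta$ \cite[II.2.29 and II.2.42]{JS}.
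\item For a.e.\ $\omega$ there is a unique law on the c\`adl\`ag paths starting at zero under which the coordinate process is a local martingale with characteristics $(Q(\omega),\nu(\omega))$. Its increments are independent, and the increment over $(s,t]$ has the characteristic function $e^{\Psi_t-\Psi_s}\prod_{s<v\le t}(1+\Delta\Psi_v)e^{-\Delta\Psi_v}$, evaluated at $\omega$ \cite[II.4.15, II.5.2, and III.2.16]{JS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
We use the notation of Subsection \ref{subsec:quot}.

{\em Step 1: the enlargement.} Let $\widehat\Omega$ be the space of sequences $(\eta^k)$ of real c\`adl\`ag paths starting at zero, with the coordinate filtration. Put $Y^n:=(\eta^1,\dots,\eta^n)$. Apply (b) to the characteristics of $T_nM$. By \eqref{eq:image} the resulting laws are consistent in $n$. Kolmogorov's theorem gives $\widehat\PP_\omega$ under which each $Y^n$ has the $n$th of these laws. On the exceptional null set we use the point mass at zero.

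By the formula in (b) and a monotone class argument, $\omega\mapsto\widehat\PP_\omega(B)$ is $\mathcal F_s$-measurable for $B\in\widehat{\mathcal F}_s$. So for an $\mathbb F$-martingale $L$, $D\in\mathcal F_s$, and $t\ge s$,
\[
\overline\E\bigl[(L_t-L_s)\mathbf 1_{D\times B}\bigr]=\E\bigl[(L_t-L_s)\mathbf 1_D\,\widehat\PP_{\cdot}(B)\bigr]=0.
\]
Thus local $\mathbb F$-martingales remain local $\overline{\mathbb F}$-martingales, and by (a) each $T_nM$ keeps its characteristics.

For $Y=Y^n$, the process \eqref{eq:exp} is bounded by one plus the variation of $\Psi(\theta)$ on $[0,t]$, which depends only on $\omega$. It is therefore a $\widehat\PP_\omega$-martingale for a.e.\ $\omega$. Stop it at $\mathbb F$-stopping times that make this variation integrable. Fubini's theorem then shows that it is a local $\overline{\mathbb F}$-martingale. By (a), $Y^n$ is a local $\overline{\mathbb F}$-martingale tangent to $T_nM$.

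{\em Step 2: the $X$-valued process.} Choose $\mathbb F$-stopping times $\tau_j\nearrow\infty$ with $\E M^*_{\tau_j}<\infty$. The norms $\|Y^n_t\|_{X_n}$ increase with $n$. So \eqref{eq:phi} in $X_n$, with $\phi(t)=t$, gives
\begin{equation}\label{eq:lift}
\overline\E\sup_{t\le\tau_j}\sup_n\|Y^n_t\|_{X_n}\le C\,\E M^*_{\tau_j}<\infty.
\end{equation}
Hence a.s., for every $t$, there is a bounded sequence $(x_n)$ in $X$ with $T_nx_n=Y^n_t$. By reflexivity it has a weak limit point $N_t$. This is the unique vector with $T_nN_t=Y^n_t$ for all $n$.

By the Pettis measurability theorem $N$ is adapted. By \eqref{eq:quot} and \eqref{eq:lift}, $N^*_{\tau_j}$ is integrable, and testing against the $x_k^*$ shows that $N^{\tau_j}$ is a martingale. Its c\`adl\`ag version is indistinguishable from it, because the coordinates $\eta^k$ are c\`adl\`ag.

Also by \eqref{eq:lift}, for a.e.\ $\omega$ every $N^*_t(\omega,\cdot)$ is $\widehat\PP_\omega$-integrable. Since the $x_k^*$ generate the Borel $\sigma$-algebra of $X$, (b) shows that $N(\omega,\cdot)$ is a martingale with independent increments.

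{\em Step 3: the characteristics.} By Theorem \ref{thm:main}, $M$ and $N$ have $\overline{\mathbb F}$-characteristics, and $N(\omega,\cdot)$ has characteristics under $\widehat\PP_\omega$. By Step 1 their images \eqref{eq:image} under every $T_n$ are the required ones. These images determine the characteristics. For the bilinear forms this follows from the density of the span of $(x_k^*)$. The compensators are finite on each set $[0,t]\times\{x:|\langle x,x_k^*\rangle|>1/l\}$, so there they are determined by their values on cylinders. Countably many such sets cover $\R_+\times(X\setminus\{0\})$.
\end{proof}

\end{document}
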